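\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\rar}{\R^2\rtimes_A\R}
\newcommand{\forma}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Minimal graphs on semidirect products $\rar$: uniqueness and stability hold only in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We decide, for every semidirect product $\rar$ with its canonical left invariant metric, whether minimal $\pi$-graphs are stable and whether they are determined by their boundary. Both properties hold when $A$ is a conformal matrix, that is, in Euclidean and hyperbolic space. For every other $A$ they fail, and no bound replaces them. Over each smooth bounded convex domain there are smooth boundary values with arbitrarily many solutions, whose common boundary also spans a stable embedded minimal surface of arbitrarily large genus. If the domain is strictly convex, arbitrarily many of the solutions can be made unstable. We also find, in all three-dimensional metric Lie groups, exactly which hemispheres force a minimal surface to be stable when they contain its left invariant Gauss image. These results answer three questions raised by A.~K.~Ramos.
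\end{abstract}

\section{Introduction}

Much of the usefulness of minimal graphs in $\R^3$ comes from two facts. The first is Rad\'o's theorem: a Jordan curve that projects injectively onto a convex plane curve bounds a unique minimal disk, and this disk is a graph. By a result of W.~Meeks \cite{Me}, the curve bounds no other compact minimal surface, of any genus. The second is that minimal graphs are stable, as is any minimal surface whose Gauss image lies in an open hemisphere (see \cite{BdC}).

Apart from those modelled on $SU(2)$ and $\widetilde{SL}(2,\R)$, the simply connected metric Lie groups of dimension three are the semidirect products $\rar$, see \cite{MP}. They carry a natural projection $\pi$ to $\R^2$, and minimal $\pi$-graphs are among the tools behind the classification of constant mean curvature spheres by W.~Meeks, P.~Mira, J.~P\'erez and A.~Ros \cite{MMPR}. Half of Rad\'o's theorem is known in this setting. Meeks, Mira and P\'erez \cite{MMP} proved that a curve which is a $\pi$-graph over a convex curve bounds a minimal disk, and that every such disk is a $\pi$-graph. Their theorem traps all solutions between a top one and a bottom one, and it leaves open whether these two coincide.

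In his study of the mean curvature equation on $\rar$, A.~K.~Ramos \cite{Ra} singled out three open questions:
\begin{enumerate}
\item whether minimal $\pi$-graphs are stable;
\item whether, more generally, stability follows when the left invariant Gauss map takes its values in a hemisphere;
\item whether a minimal $\pi$-graph is determined by its boundary.
\end{enumerate}
The usual way to obtain such properties is to find a Killing field transverse to the surface, as is done in \cite{MPR,Men,Ra}. The vertical direction of $\rar$ is in general not a Killing direction. Here we answer the three questions for every matrix $A$. Call $A$ \emph{conformal} if its symmetric part is a multiple of the identity. In this case $\rar$ is isometric to $\R^3$ or to a hyperbolic space.

Section~\ref{secGauss} treats the second question in an arbitrary metric Lie group. The center of a hemisphere extends to a left invariant unit field $E$. We show that the hemisphere forces stability if and only if $E$ is proportional to a Killing field, or the space is hyperbolic and $E$ is normal to its horospheres (Theorem~\ref{thmGauss}). In particular, all hemispheres have this property only when the metric is bi-invariant.

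Section~\ref{secDir} contains the main result, Theorem~\ref{thmMain}. If $A$ is not conformal, then for \emph{every} smooth bounded convex domain $\Omega$ and every $k$ there is a smooth function $\varphi$ such that the problem
\begin{equation}\label{DP}
\left\{\begin{array}{l}
\text{the $\pi$-graph of $u$ is a minimal surface of }\rar,\\
u|_{\partial\Omega}=\varphi
\end{array}\right.
\end{equation}
has at least $k$ solutions. The graph of $\varphi$ also bounds a stable embedded minimal surface of genus at least $k$, so the theorem of \cite{MMP} does not extend from disks to other topological types. When $\Omega$ is strictly convex, we can ask in addition that $k$ of the solutions be unstable. The theorem covers $\mathrm{Nil}_3$, $\mathrm{Sol}_3$ and $\Hy^2\times\R$, written as semidirect products, and it covers matrices arbitrarily close to $0$ or to the identity. For conformal $A$ nothing of this kind occurs (Proposition~\ref{propConf}). Hence each of the following properties, on any one smooth strictly convex domain, characterizes the conformal matrices: uniqueness for \eqref{DP}, stability of its solutions, and absence of minimal surfaces of positive genus with the same boundary.

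The mechanism is simple to describe. When $A$ is not conformal, the angle between two horizontal directions changes with the height. A small quadrilateral can then satisfy the inequality of H.~Jenkins and J.~Serrin \cite{JS} at one height and the opposite inequality at another. Each of these inequalities produces a small minimal tube, by the Douglas criterion. The use of such tubes as barriers is familiar from constructions of Scherk-like surfaces, see \cite{NR,Men}. The new point is that here they can be stacked crosswise, in any number, so that a solution is caught between consecutive ones.

The closest earlier examples known to us belong to the sub-Riemannian Heisenberg group, where the equation is degenerate. There D.~Danielli, N.~Garofalo and D.-M.~Nhieu \cite{DGN} found unstable intrinsic minimal graphs, and R.~Young \cite{Y} found a boundary with uncountably many area minimizing fillings. We make no use of these examples.

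\section{Semidirect products $\rar$}\label{secPre}

We follow \cite{MP}. For a real $2\times2$ matrix $A$, the group $\rar$ is $\R^2\times\R$ with the product $(q,s)*(p,z)=(q+e^{sA}p,\,s+z)$. Its canonical left invariant metric is
\[
ds^2=|dp|_z^2+dz^2,\qquad\text{where }\ \forma{p,q}_z=\forma{e^{-zA}p,\,e^{-zA}q}.
\]
Let $\pi(p,z)=p$. The $\pi$-graph of $u:\Omega\to\R$ is the set of points $(p,u(p))$. The left translation by $(q,s)$ is an isometry that takes $\pi$-graphs over $\Omega$ to $\pi$-graphs over $q+e^{sA}\Omega$. We write $J$ for the rotation of $\R^2$ by a right angle, so $A$ is conformal precisely when $A=\lambda I+\mu J$.

Vertical planes are minimal, and this has three standard consequences.
\begin{itemize}
\item There are no closed minimal surfaces.
\item A compact minimal surface lies over the convex hull of the projection of its boundary.
\item A compact domain in a vertical plane has least area for its boundary, because the unit normal of a foliation by parallel vertical planes is a calibration.
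\end{itemize}

The mean curvature of a $\pi$-graph with respect to the upward normal is computed in \cite[Section 3]{Ra}. It is a positive multiple of
\begin{equation}\label{Q}
Q(u)=\sum_{i,j}\cA^{ij}u_{ij}+\cB,\qquad \cA(\xi,\xi)=|J\xi|_u^2+(\xi\wedge Du)^2 .
\end{equation}
Here $\cB$ is a polynomial of degree two in $Du$ whose coefficients are polynomials in the entries of $e^{\pm uA}$, and linear functions $\xi$ on $\R^2$ are identified with vectors. Thus there is a constant $C$ such that
\begin{equation}\label{bounds}
C^{-1}|\xi|^2\le|J\xi|_u^2\le C|\xi|^2,\qquad |\cB|\le C(1+|Du|^2)
\end{equation}
whenever $|u|\le3$. If the group $\{e^{zA};\,z\in\R\}$ is bounded, then \eqref{bounds} holds for all values of $u$.

We call a compact region $W$ \emph{mean convex} if $\partial W$ is piecewise smooth, the mean curvature vector of each face vanishes or points into $W$, and the interior angles along the edges are less than $\pi$. For example, let $\Omega$ be convex and smooth, and suppose $v<w$ and $Q(v)\geq 0\geq Q(w)$ on $\Ob$. Then $\{p\in\Ob,\ v(p)\le z\le w(p)\}$ is mean convex. We use four known results.

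\begin{enumerate}
\item[(F1)] (Meeks, Mira and P\'erez \cite[Theorems 3.1 and 3.3]{MMP}.) Let $\Gamma$ be the $\pi$-graph of a continuous function on the boundary of a bounded convex domain $\Omega$. Then $\Gamma$ bounds a compact minimal disk, and the interior of any such disk is a smooth $\pi$-graph over $\Omega$.

\item[(F2)] (Meeks and Yau \cite{MY}.) If $W$ is mean convex and a smooth Jordan curve in $\partial W$ is null-homotopic in $W$, then it bounds an embedded minimal disk in $W$.

\item[(F3)] (Geometric measure theory, with the boundary regularity of Hardt and Simon \cite{HS}.) Let $W$ be mean convex, and let $S\subseteq\partial W$ be a compact subsurface bounded by smooth curves lying in the open faces. Among the surfaces with boundary $\partial S$ that together with $S$ enclose a region of $W$, there is one of least area. It is a compact embedded stable minimal surface, smooth up to the boundary. Each of its components either lies in $\partial W$ or meets $\partial W$ only along its own boundary.

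\item[(F4)] (White \cite{W}, Hoffman and White \cite{HW}.) Let $W$ be a compact Riemannian three-ball with smooth strictly mean convex boundary, containing no closed minimal surface. A generic smooth Jordan curve in $\partial W$ bounds finitely many embedded minimal disks in $W$, and the number of those with even Morse index exceeds by one the number of those with odd Morse index.
\end{enumerate}

We close this section with the conformal case, where the classical sliding argument works. We include it for completeness.

\begin{proposition}\label{propConf}
Let $A=\lambda I+\mu J$ and let $\Gamma$ be as in {\rm (F1)}. Then $\Gamma$ bounds only one compact minimal surface, and this surface is a $\pi$-graph.
\end{proposition}

\begin{proof}
The metric is $e^{-2\lambda z}|dp|^2+dz^2$. If $\lambda=0$ we are in $\R^3$, see \cite{Me}. Otherwise set $r=e^{\lambda z}/|\lambda|$, so that the metric becomes $(|dp|^2+dr^2)/(\lambda r)^2$. The minimal graph $r=U(p)$ given by (F1) satisfies
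\[
\dv\frac{DU}{\sqrt{1+|DU|^2}}+\frac{2}{U\sqrt{1+|DU|^2}}=0 .
\]
For $c>0$ the function $U+c$ is a strict supersolution, and $U-c$ is a strict subsolution where it is positive. The interior of a compact minimal surface $M$ with boundary $\Gamma$ lies over $\Omega$. A positive maximum or a negative minimum of $r-U$ on $M$ would therefore contradict the mean curvature comparison principle.
\end{proof}

\section{The left invariant Gauss map and stability}\label{secGauss}

In this section $X$ is any simply connected three-dimensional Lie group with a left invariant metric, and $E$ is a left invariant unit vector field. For an oriented immersed surface $\Sigma$ with unit normal $N$, put $\nu=\forma{E,N}$. The left invariant Gauss map of $\Sigma$ lies in the open hemisphere centered at $E$ exactly when $\nu>0$. For minimal $\Sigma$ we denote by $L$ the Jacobi operator and by $I(f,g)=-\int_\Sigma g\,Lf$ the index form. The surface is stable if $I(f,f)\geq0$ for all compactly supported $f$.

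\begin{theorem}\label{thmGauss}
Every minimal surface of $X$ with $\nu>0$ is stable if and only if one of the following holds:
\begin{itemize}
\item[i.] $E$ is the product of a positive function and a Killing field;
\item[ii.] $X=\rar$ with $A$ conformal and $\tr(A)\neq0$, and $E=\partial_z$.
\end{itemize}
In all other cases there is an unstable compact immersed minimal disk on which $\nu>0$.
\end{theorem}

\begin{proof}
Let $V$ be any vector field and let $h$ be the symmetric part of $\nabla V$. The first variation formula says that $\int_\Sigma\tr_\Sigma h$ equals $\int_\Sigma\forma{V,N}\dv_\Sigma N$ plus a boundary term. Differentiate this identity at a minimal $\Sigma$ along a compactly supported normal variation $fN$. The derivative of $N$ is $-\nabla f$ and that of $\dv_\Sigma N$ is $-Lf$, so
\begin{equation}\label{IV}
I(\forma{V,N},f)=\int_\Sigma f\,\tr_\Sigma(\nabla_Nh)+2h(N,\nabla f).
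\end{equation}

In case i., a surface with $\nu>0$ carries a positive Jacobi function. In case ii., use the coordinates of Proposition~\ref{propConf} and take $V=\partial_r$, for which $h=-r^{-1}\forma{\,,}$. By \eqref{IV}, the nowhere vanishing function $\phi=\forma{V,N}$ satisfies $L\phi=-2\lambda^2\phi$. In both cases $L$ has a positive supersolution, which gives stability \cite{FS}.

For the converse take $V=E$ from now on, so that $h$ has constant coefficients in a left invariant orthonormal frame $\{E_1,E_2,E_3=E\}$. Let $X_\varepsilon$ be $X$ with all lengths divided by $\varepsilon$. In rescaled exponential coordinates, $X_\varepsilon$ converges smoothly to $\R^3$ as $\varepsilon\to0$, and the normalized frame converges to the standard one. The coefficients of $h$ are multiplied by $\varepsilon$, and those of $\nabla h$ by $\varepsilon^2$.

Given a nowhere vanishing entire function $G$, let $\Sigma_0$ be the minimal disk of $\R^3$ parametrized on $|\zeta|\le1+\delta$ by $\operatorname{Re}\int G\,\Phi\,d\zeta$. Here
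\[
\Phi=m+2\zeta E-\zeta^2\overline m,\qquad m=E_1+iE_2,\qquad
N=\frac{-\overline\zeta m+(1-|\zeta|^2)E-\zeta\overline m}{1+|\zeta|^2}.
\]
Its Jacobi operator is conformal to $\Delta_{\mathbb S^2}+2$ on a cap slightly larger than a hemisphere, so it has no Dirichlet kernel if $\delta>0$ is small. By the implicit function theorem, $\Sigma_0$ deforms to minimal disks $\Sigma_\varepsilon$ in $X_\varepsilon$. On $\Sigma_0$ the function $\nu$ vanishes transversally along $|\zeta|=1$. Hence $D_\varepsilon=\{\nu>0\}\subseteq\Sigma_\varepsilon$ is a disk converging smoothly to $D_0=\{|\zeta|<1\}$. Put $I_\varepsilon=I(\nu,\nu)$, computed on $D_\varepsilon$. If $I_\varepsilon<0$, then some compact subdisk of $D_\varepsilon$ is unstable, which is what we want.

\medskip
\noindent\textbf{Case 1.} \emph{The restriction of $h$ to $E^\perp$ is not a multiple of the metric.} This means that $h(m,m)\neq0$. Take $G$ constant. Since $\nu_{\overline\zeta}=-2\zeta/(1+|\zeta|^2)^2$ on $\Sigma_0$, formula \eqref{IV} gives
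\[
\lim_{\varepsilon\to0}\frac{I_\varepsilon}{\varepsilon}=2\int_{D_0}h(N,\nabla\nu)
=-8\operatorname{Re}\int_{|\zeta|<1}\frac{G\,\zeta\,h(N,\Phi)}{(1+|\zeta|^2)^2}.
\]
The last integral is with respect to Lebesgue measure. The only term of $h(N,\Phi)$ that survives the angular integration is $-\overline\zeta\,h(m,m)/(1+|\zeta|^2)$. The limit is therefore $\pi\operatorname{Re}\big(G\,h(m,m)\big)$, which is negative for a suitable $G$.

\medskip
\noindent\textbf{Case 2.} \emph{On $E^\perp$ we have $h=\sigma\forma{\,,}$ for a constant $\sigma$.} Let $\theta$ and $\alpha$ be the $1$-forms dual to $E$ and $\nabla_EE$, and put $\beta=\alpha-\sigma\theta$. Then
\[
h=\sigma\forma{\,,}+\tfrac12(\theta\otimes\beta+\beta\otimes\theta).
\]

\begin{claim}\label{clP}
If $\Sigma$ is a compact minimal surface with $\nu=0$ on $\partial\Sigma$, then $I(\nu,\nu)=\int_\Sigma\nu\,P(N)$, where
\[
P(N)=d\beta(N,E)-2\sigma\beta(N)+\forma{E,N}\big(|\beta|^2-\beta(N)^2\big).
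\]
\end{claim}

\noindent\emph{Proof of Claim \ref{clP}.} Let $T$ and $B$ be the tangential parts of $E$ and of the vector dual to $\beta$. The two terms in \eqref{IV} are
\[
\tr_\Sigma(\nabla_Nh)=\forma{\nabla_NE,B}+(\nabla_N\beta)(T),\qquad
2h(N,\nabla\nu)=\nu B(\nu)+\beta(N)T(\nu).
\]
We integrate $\beta(N)T(\nu)$ by parts. For this we use $\dv_\Sigma T=\tr_\Sigma h=2\sigma+\beta(T)$ and, by the symmetry of the second fundamental form,
\[
T(\beta(N))=(\nabla_T\beta)(N)+\forma{T,\nabla_BN}=(\nabla_T\beta)(N)+B(\nu)-\forma{N,\nabla_BE}.
\]
The terms with $B(\nu)$ cancel, and we obtain
\[
I(\nu,\nu)=\int_\Sigma\nu\,\big[d\beta(N,T)+2h(N,B)-\beta(N)(2\sigma+\beta(T))\big].
\]
Finally, $2h(N,B)=\nu|B|^2+\beta(N)\beta(T)$ and $d\beta(N,T)=d\beta(N,E)$. $\hfill\diamondsuit$

\medskip
Let $J$ denote also the rotation of $E^\perp$ by a right angle. The form of $h$ shows that there is a constant $\omega$ such that, for all left invariant $Y\perp E$,
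\begin{equation}\label{ad}
[E,Y]=-\sigma Y+\omega JY-\alpha(Y)E .
\end{equation}
Hence $d\beta(Y,E)=\beta([E,Y])=\omega\,\alpha(JY)$, and $P(Y)=\alpha(\omega JY-2\sigma Y)$ for unit $Y\perp E$.

Suppose that $\alpha\neq0$ and $(\sigma,\omega)\neq(0,0)$. Then $P$ is negative at some point $N(\zeta_0)$ with $|\zeta_0|=1$. Take $G=e^{n\zeta/\zeta_0}$. The area element of $\Sigma_0$ is $|G|^2(1+|\zeta|^2)^2$, so the measures $\nu\,dA$ on $D_0$, once normalized, concentrate at $\zeta_0$ as $n\to\infty$. For a large fixed $n$, Claim~\ref{clP} gives
\[
\lim_{\varepsilon\to0}\varepsilon^{-2}I_\varepsilon=\int_{D_0}\nu\,P(N)<0 .
\]

Three possibilities remain.
\begin{itemize}
\item If $\sigma=\omega=0$, then $E$ spans an ideal by \eqref{ad}. The right invariant field that agrees with $E$ at the identity is then a positive multiple of $E$, and i.\ holds.
\item If $\alpha=0$ and $\sigma=0$, then $h=0$ and $E$ itself is a Killing field.
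\item If $\alpha=0$ and $\sigma\neq0$, then $\operatorname{ad}_E$ has eigenvalues $0$ and $-\sigma\pm i\omega$. The Jacobi identity gives $\operatorname{ad}_E[E_1,E_2]=-2\sigma[E_1,E_2]$, so $[E_1,E_2]=0$. This is case ii., with $A=-\sigma I+\omega J$.\qedhere
\end{itemize}
\end{proof}

For $E=\partial_z$ in $\rar$, the restriction of $h$ to $E^\perp$ is minus the symmetric part of $A$. So the upper hemisphere forces stability exactly when $A$ is conformal. In particular, minimal $\pi$-graphs are stable for conformal $A$. If the hemisphere is not specified, the answer is the following.

\begin{corollary}
All minimal surfaces of $X$ whose left invariant Gauss image lies in some open hemisphere are stable if and only if the metric is bi-invariant, that is, $X$ is the abelian group $\R^3$ or $SU(2)$ with a round metric.
\end{corollary}

\begin{proof}
For a bi-invariant metric all left invariant fields are Killing fields. Conversely, suppose that every $E$ satisfies i.\ or ii. If ii.\ held for some $E$, then a slightly tilted field would have $\sigma\neq0$, which excludes i., and would not be normal to the ideal $\R^2$, which excludes ii. So i.\ holds for every $E$, and $\sigma=0$ in \eqref{ad}. This gives $\forma{[E,Y],Y}=0$ for orthogonal $E,Y$, hence for all $E,Y$, and the metric is bi-invariant.
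\end{proof}

\section{Graphical curves that bound many minimal surfaces}\label{secDir}

The disks found above need not project onto convex domains, so they say nothing about the setting of Rad\'o's theorem. We now turn to that setting. A solution of \eqref{DP} is understood to be smooth in $\Omega$ and continuous on $\Ob$, and $\Gamma_\varphi$ denotes the $\pi$-graph of $\varphi$.

\begin{theorem}\label{thmMain}
Let $A$ be any matrix that is not conformal, let $\Omega\subseteq\R^2$ be any bounded convex domain with smooth boundary, and let $k\in\mathbb N$. There is a nonempty open set $\mathcal U\subseteq C^\infty(\partial\Omega)$ with the following properties.
\begin{itemize}
\item[i.] For every $\varphi\in\mathcal U$, problem \eqref{DP} has at least $k$ solutions.
\item[ii.] For every $\varphi\in\mathcal U$, the curve $\Gamma_\varphi$ bounds a compact, connected, orientable, embedded, stable minimal surface of genus at least $k$.
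\item[iii.] If $\partial\Omega$ has positive curvature, there is $\varphi\in\mathcal U$ for which at least $k$ solutions of \eqref{DP} are unstable.
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{secProof} and uses two kinds of barriers. The first is a pair of almost vertical walls, at distance of order $\varepsilon$ from each other, that cut across $\Omega$. The second is a family of minimal tubes of size $\varepsilon$, placed where the walls meet $\partial\Omega\times\R$.

\subsection{Two steep walls}

For linearly independent $t,e\in\R^2$ we define
\[
c(z)=\frac{\forma{t,e}_z}{|t|_z|e|_z}\in(-1,1),
\]
and we let $\eta$ be the linear function with $\eta(t)=1$ and $\eta(e)=0$.

\begin{lemma}\label{lemWalls}
Let $A$ and $\Omega$ be as in Theorem~\ref{thmMain}. There are domains $\Omega_n=q_n+e^{-h_nA}\Omega$, positive numbers $\varepsilon_n\to0$, linearly independent vectors $t,e$ and smooth functions $v_n<w_n$ on $\Ob_n$ such that:
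\begin{itemize}
\item[(a)] $\Ob_n/\varepsilon_n$ converges locally to the half-plane $\Pi=\{st+ye;\ y\geq0\}$;
\item[(b)] $c'(0)>0$;
\item[(c)] $Q(v_n)>0>Q(w_n)$;
\item[(d)] given $R,\delta>0$, for large $n$ and all $p\in\Ob_n$ with $|p|\le R\varepsilon_n$, writing $s=\eta(p)/\varepsilon_n$,
\[
\begin{array}{ll}
v_n(p)>1\ \text{ if } s\le-\delta,\qquad & v_n(p)<-1\ \text{ if } s\geq\delta,\\[2pt]
w_n(p)>1\ \text{ if } s\le1-\delta,\qquad & w_n(p)<-1\ \text{ if } s\geq1+\delta .
\end{array}
\]
\end{itemize}
\end{lemma}

\begin{proof}
We first explain how to obtain (b) once the half-plane $\Pi$ is known. The polar angle of $e^{-zA}p$ has derivative $-\forma{Ap,Jp}/|p|^2$ at $z=0$. Since $A$ is not conformal, this is not a constant function of $p$, and it takes each value on at most two lines. Let $t\neq0$ be parallel to $\partial\Pi$. Then $c'(0)\neq0$ for all directions $e$ pointing into $\Pi$, with at most one exception. Replacing $t$ by $-t$ if necessary, we get (b). This is the only place where the hypothesis on $A$ is used.

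\medskip
\noindent\textbf{Case 1.} \emph{The group $\{e^{zA}\}$ is bounded.} Translate $\Omega$ so that $0\in\partial\Omega$, and take $\Omega_n=\Omega$ and $\varepsilon=\varepsilon_n=1/n$. Then (a) holds with $\Pi=\{\xi\geq0\}$, where $\xi$ is a linear function with $0\le\xi\le1$ on $\Ob$. Choose $t,e$ as above and define
\[
v_n=-\frac{\eta}{\varepsilon^2}-\frac{\xi(1-\xi)}{\varepsilon},\qquad
w_n=\frac{\varepsilon-\eta}{\varepsilon^2}+\frac{\xi(1-\xi)}{\varepsilon}.
\]
Clearly $v_n<w_n$. For $|p|\le R\varepsilon$ we have $v_n=-s/\varepsilon+O(1)$ and $w_n=(1-s)/\varepsilon+O(1)$, which gives (d). In this case \eqref{bounds} holds at all heights, so
\[
Q(w_n)=-\frac2\varepsilon\,\cA(\xi,\xi)+\cB\le-2\varepsilon^{-5}(\xi\wedge\eta)^2+C\varepsilon^{-4}<0
\]
for large $n$. In the same way $Q(v_n)>0$.

\medskip
\noindent\textbf{Case 2.} \emph{The group $\{e^{zA}\}$ is unbounded.} Choose $h_n$ with $\|e^{h_nA}\|\to\infty$. The width of $e^{-h_nA}\Omega$ is at most $\operatorname{diam}(\Omega)/\|e^{h_nA}\|$. Let $d=d_n\to0$ be twice this width.

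A convex plane set of width $d/2$ contains a disk of radius $d/6$. So, after translations and after passing to a subsequence, the sets $\Ob_n/d_n$ converge locally to a convex set $K\neq\R^2$ with nonempty interior. We choose the translations so that the origin is a point of $\partial K$ with a unique supporting line. The dilations of $K$ from the origin converge to a half-plane $\Pi$. Hence (a) holds provided $\varepsilon_n/d_n\to0$ slowly enough, and we may require that $\varepsilon_n\geq d_n^2$.

There are unit linear functions $\xi_n$ with $|\xi_n|\le d_n$ on $\Ob_n$, and we may assume that $\xi_n\to\xi$. Choose $t,e$ satisfying (b) and $\xi(e)\neq0$. Then $\xi_n\wedge\eta$ stays away from zero.

Put $\kappa=d^{-1/2}$ and let $F$ be the solution of
\[
F'=-\Big(e^{2\kappa\cos^2(\pi F/4)}-1\Big)^{1/2},\qquad F(0)=0 .
\]
The right-hand side vanishes to first order at $F=\pm2$, so $F:\R\to(-2,2)$ is smooth and decreasing. Differentiating $\log(1+F'^2)=2\kappa\cos^2(\pi F/4)$ gives
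\[
|F''|\le\kappa(1+F'^2).
\]
For large $\kappa$ we have $|F'|\geq\frac12e^{\kappa/8}$ wherever $|F|\le3/2$. Consequently $|F(x)|\geq3/2$ for $|x|\geq3e^{-\kappa/8}$, and $e^{-\kappa/8}=o(\varepsilon_n)$.

Now let $\chi=2d-\xi_n^2/d$, which takes values in $[d,2d]$ on $\Ob_n$, and define
\[
v_n=F(\eta)-\chi,\qquad w_n=F(\eta-\varepsilon_n)+\chi .
\]
Then $v_n<w_n$, and (d) follows from the last estimate for $F$. Both functions take values in $[-3,3]$, so \eqref{bounds} applies. We have $Dw_n=F'\eta+b\,\xi_n$ with $|b|\le2$. Hence $\cA(\eta,\eta)\le C$ and $\cA(\xi_n,\xi_n)\geq C^{-1}(1+F'^2)$, with $C$ independent of $n$. Therefore
\[
Q(w_n)=F''\cA(\eta,\eta)-\frac2d\,\cA(\xi_n,\xi_n)+\cB
\le\Big(C\kappa-\frac{2}{Cd}+C\Big)(1+F'^2)<0
\]
for large $n$. The same computation gives $Q(v_n)>0$.
\end{proof}

\subsection{Small minimal tubes}

The next lemma is the Douglas criterion, in the form we need.

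\begin{lemma}\label{lemTube}
Let $|z_0|<1$ and $\rho>0$. Let $P$ be a convex quadrilateral with consecutive vertices $p_1,\dots,p_4$ such that
\begin{equation}\label{JS}
|p_1-p_2|_{z_0}+|p_3-p_4|_{z_0}-|p_2-p_3|_{z_0}-|p_4-p_1|_{z_0}>0 .
\end{equation}
For all small $\varepsilon$ there is a compact region $T\subseteq\varepsilon P\times[z_0-\rho,z_0+\rho]$ with connected interior whose boundary consists of an embedded minimal surface and two vertical disks. These disks, which we call the \emph{ends} of $T$, lie over $\varepsilon[p_1,p_2]$ and over $\varepsilon[p_3,p_4]$.
\end{lemma}

\begin{proof}
Consider the prism $Z=\varepsilon P\times[z_0,z_0+\varepsilon\ell]$. Take the area of its two faces over $\varepsilon[p_1,p_2]$ and $\varepsilon[p_3,p_4]$, and subtract the area of the other four faces. If $\Delta$ is the left-hand side of \eqref{JS}, the result is
\[
\varepsilon^2\big(\ell\Delta-2\operatorname{area}_{z_0}(P)+o(1)\big).
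\]
Fix $\ell$ so large that this is positive for small $\varepsilon$. Then there are smooth disks $D_1,D_2$ in the interiors of the first two faces such that $\partial Z\setminus(D_1\cup D_2)$ has less area than $D_1\cup D_2$.

Let $\xi$ be a unit linear function, let $d=\max_{\varepsilon P}|\xi|$, and put $\chi=2d-\xi^2/d$. By \eqref{Q} and \eqref{bounds}, the ball
\[
W=\{p\in\varepsilon P,\ z_0-\chi(p)\le z\le z_0+\varepsilon\ell+\chi(p)\}
\]
is mean convex for small $\varepsilon$. Apply (F3) with $S=D_1\cup D_2$. The minimizer has less area than $D_1\cup D_2$ and has no closed components. Each $D_i$ has least area for its own boundary, so the minimizer is connected. It cannot lie in $\partial W$, so it divides $W$ into two components. One of them is adjacent to both $D_1$ and $D_2$, and its closure is $T$.
\end{proof}

\subsection{Proof of Theorem \ref{thmMain}}\label{secProof}

Since left translations are isometries, it is enough to prove the theorem for one of the domains $\Omega_n$ of Lemma~\ref{lemWalls}. We write $(s,y)$ for the point $st+ye$, and we put $m=2k+1$.

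By (b), there are heights $-1<z_1<\dots<z_{2m}<1$ with $c(z_1)<\dots<c(z_{2m})$. For small $\tau>0$, the numbers
\[
s_i=\frac{1+c(z_i)}2+(-1)^i\tau
\]
satisfy $0<s_1<\dots<s_{2m}<1$. Fix a smooth strictly increasing function $f:[0,1]\to(-1,1)$ with $f(s_i)=z_i$.

For small $\delta>0$ and large $\Lambda$, let $P_i$ be the convex quadrilateral whose vertices $p_1,\dots,p_4$ are
\[
\begin{array}{lllll}
(2\delta,-\delta^3),&(s_i-\delta,-\delta^3),&(1+2\delta,\delta),&(1+2\delta,\Lambda)&\text{ for even }i,\\[2pt]
(1-2\delta,-\delta^3),&(s_i+\delta,-\delta^3),&(-2\delta,\delta),&(-2\delta,\Lambda)&\text{ for odd }i.
\end{array}
\]
Note that $|\Lambda e\pm t|_z-\Lambda|e|_z\to\pm c(z)|t|_z$ as $\Lambda\to\infty$. If we let first $\delta\to0$ and then $\Lambda\to\infty$, the left-hand side of \eqref{JS} for $P_i$ at height $z_i$ tends to
\[
(-1)^i\big(2s_i-1-c(z_i)\big)|t|_{z_i}=2\tau|t|_{z_i}>0 .
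\]
We fix $\Lambda$ and $\delta$ so that each $P_i$ satisfies \eqref{JS} at height $z_i$.

The side $[p_1,p_2]$ of $P_i$ lies outside $\Pi$, and the side $[p_3,p_4]$ lies in its interior. Decreasing $\delta$ if necessary, the points of $P_i\cap\partial\Pi$ satisfy
\begin{equation}\label{range}
\delta<s<s_i-\delta/2\quad(i\text{ even}),\qquad s_i+\delta/2<s<1-\delta\quad(i\text{ odd}).
\end{equation}
Choose $\rho>0$ so small that the intervals $[z_i-\rho,z_i+\rho]$ are pairwise disjoint and each is contained in $\big(f(s_i-\delta/2),f(s_i+\delta/2)\big)$.

Now take $n$ large and drop it from the notation. By (a), near the origin $\partial\Omega$ is parametrized by $s=\eta/\varepsilon$. Moreover \eqref{range} holds on $\varepsilon P_i\cap\partial\Omega$, the side $\varepsilon[p_1,p_2]$ lies outside $\Ob$, and the side $\varepsilon[p_3,p_4]$ lies in $\Omega$. By (d),
\begin{equation}\label{vw}
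v<-1\ \text{ on }\varepsilon P_i\cap\Ob\ \ (i\text{ even}),\qquad
w>1\ \text{ on }\varepsilon P_i\cap\Ob\ \ (i\text{ odd}).
\end{equation}

Let $\mathcal U$ be the open set of smooth functions $\varphi$ such that $v<\varphi<w$ on $\partial\Omega$ and
\begin{equation}\label{phi}
\varphi<z_i-\rho\ \text{ on }\varepsilon P_i\cap\partial\Omega\ \ (i\text{ even}),\qquad
\varphi>z_i+\rho\ \text{ on }\varepsilon P_i\cap\partial\Omega\ \ (i\text{ odd}).
\end{equation}
This set is not empty. On the arc $\delta\le s\le1-\delta$ near the origin we have $v<-1$ and $w>1$, so we may take $\varphi=f(s)$ there and extend it between $v$ and $w$. Fix $\varphi\in\mathcal U$ and write $\Gamma=\Gamma_\varphi$.

Let $T_i\subseteq\varepsilon P_i\times[z_i-\rho,z_i+\rho]$ be the regions given by Lemma~\ref{lemTube}, and let
\[
W_0=\{p\in\Ob,\ v(p)\le z\le w(p)\}.
\]
The $T_i$ are pairwise disjoint, and by \eqref{phi} they miss $\Gamma$. For even $i$, one end of $T_i$ lies outside $\Ob\times\R$, and by (d) the other lies strictly above the graph of $w$. For odd $i$, one end lies outside $\Ob\times\R$ and the other strictly below the graph of $v$. So only the interior of the minimal part of $\partial T_i$ meets $W_0$.

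All the conditions above are open. After arbitrarily small horizontal translations of the $T_i$ and the $P_i$, we may therefore assume that each $\partial T_i$ is transverse to $\partial W_0$. Removing from $W_0$ the interiors of any collection of the $T_i$ then leaves a mean convex region.

\begin{claim}\label{clArcs}
There are arcs $\gamma_i\subseteq\Ob\times[z_i-\rho,z_i+\rho]$, meeting $\partial\Omega\times\R$ exactly at their endpoints, with the following properties.
\begin{itemize}
\item For even $i$, the arc $\gamma_i$ lies in $\operatorname{int}(T_i)\cup\{z>w\}$ and its endpoints are above $\Gamma$.
\item For odd $i$, the arc $\gamma_i$ lies in $\operatorname{int}(T_i)\cup\{z<v\}$ and its endpoints are below $\Gamma$.
\item If $i$ is even, $j$ is odd and $i<j$, then the paths $\pi(\gamma_i)$ and $\pi(\gamma_j)$ have intersection number $1$ modulo $2$.
\end{itemize}
\end{claim}

\noindent\emph{Proof of Claim \ref{clArcs}.} Join the outer end of $T_i$ to the other end by an arc through $\operatorname{int}(T_i)$, and keep only its part after the last intersection with $\partial\Omega\times\R$. Continue it horizontally in the direction $-e$ until it reaches $\partial\Omega\times\R$ again. The added segment has $s>1+\delta$ for even $i$ and $s<-\delta$ for odd $i$. The first two assertions follow from (d) and \eqref{phi}.

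For even $i$, one endpoint has $0<s<s_i$ and the other has $s>1$. For odd $j$, one endpoint has $s<0$ and the other has $s_j<s<1$. If $i<j$, then $s_i<s_j$, so the two pairs of endpoints separate each other on $\partial\Omega$. $\hfill\diamondsuit$

\medskip
\noindent\emph{Proof of i.} Fix $1\le l\le m$. There is a continuous function $\psi$ on $\Ob$ with $v<\psi<w$ and $\psi|_{\partial\Omega}=\varphi$ such that
\[
\psi>z_{2l-1}+\rho\ \text{ on }\varepsilon P_{2l-1}\cap\Ob,\qquad
\psi<z_{2l}-\rho\ \text{ on }\varepsilon P_{2l}\cap\Ob .
\]
Indeed, these conditions are convex. They can be met near each point of $\Ob$, by \eqref{vw}, \eqref{phi} and the inequality $z_{2l-1}+\rho<z_{2l}-\rho$. So a partition of unity gives $\psi$.

The graph of $\psi$ shows that $\Gamma$ is null-homotopic in $W_0\setminus\operatorname{int}(T_{2l-1}\cup T_{2l})$. By (F2) and (F1), this region contains the graph of a solution $u_l$ of \eqref{DP}. That graph misses $\gamma_{2l-1}$ and $\gamma_{2l}$. Given the position of their endpoints, it passes above the first arc and below the second.

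Let $l<l'$. By Claim~\ref{clArcs} there is a point $p\in\pi(\gamma_{2l})\cap\pi(\gamma_{2l'-1})$, and at this point
\[
u_l(p)<z_{2l}+\rho<z_{2l'-1}-\rho<u_{l'}(p).
\]
Thus $u_1,\dots,u_m$ are distinct.

\medskip
\noindent\emph{Proof of ii.} This time we use all the tubes at once. Let $Z=\Ob\times[-M,M]$, where $M>\max(|v|,|w|)$, and consider the subsets
\[
O^-=Z\cap\Big(\{z\le v\}\cup\bigcup_{i\text{ odd}}T_i\Big),\qquad
O^+=Z\cap\Big(\{z\geq w\}\cup\bigcup_{i\text{ even}}T_i\Big).
\]
They are disjoint by \eqref{vw}. By \eqref{phi}, they meet $\partial\Omega\times\R$ below and above $\Gamma$, respectively.

Let $W$ be the closure of $Z\setminus(O^-\cup O^+)$, which is mean convex. Let $S$ be the part of $\partial W$ that lies either in $O^-$ or on $\partial\Omega\times\R$ below $\Gamma$. Then $\partial S=\Gamma$, and (F3) gives a compact embedded stable minimal surface $\Sigma\subseteq W$ with boundary $\Gamma$. It is connected, since it has no closed components, and its interior lies over $\Omega$. So $\Sigma$ is orientable and divides $Z$ into two regions $Z^-$ and $Z^+$. Because $\Sigma$ and $S$ enclose a region of $W$, we have $O^\pm\subseteq\overline{Z^\pm}$.

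The boundary of $Z^-$ is the union of $\Sigma$ and a disk. Therefore
\[
\operatorname{genus}(\Sigma)=\dim H_1(\overline{Z^-};\mathbb Z_2).
\]
For odd $j$, let $C_j$ be the $2$-chain swept out by the vertical segments from $\gamma_j$ down to $z=-M$. For even $i$, let $C_i$ be swept out by the vertical segments from $\gamma_i$ up to $z=M$. By Claim~\ref{clArcs}, the loops $\partial C_j$ lie in $\overline{Z^-}$ and the loops $\partial C_i$ lie in its complement.

If $i>j$, then $\partial C_i$ lies higher than $C_j$, so the two loops have linking number zero. If $i<j$, then $\partial C_i$ meets $C_j$ exactly over the intersections of $\pi(\gamma_i)$ and $\pi(\gamma_j)$, so the linking number is odd. Hence the linking matrix modulo $2$ of $\partial C_3,\partial C_5,\dots,\partial C_{2m-1}$ against $\partial C_2,\partial C_4,\dots,\partial C_{2m-2}$ is triangular, with ones on the diagonal. The former loops are thus independent in $H_1(\overline{Z^-};\mathbb Z_2)$, and $\Sigma$ has genus at least $m-1\geq k$.

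\medskip
\noindent\emph{Proof of iii.} Suppose that $\partial\Omega$ has positive curvature. Comparison with its vertical tangent planes shows that $\partial\Omega\times\R$ is strictly mean convex. By (c), so are the other two faces of $W_0$. Rounding the two edges of $W_0$ gives a ball $W_0'$ with smooth strictly mean convex boundary.

We do the rounding so close to the edges that it affects neither $\Gamma$, nor the tubes, nor the graphs of the functions $\psi$ used above. The proof of i.\ then applies inside $W_0'$, for all boundary values near $\varphi$. Choose such boundary values that are generic in the sense of (F4). The corresponding curve bounds at least $m=2k+1$ embedded minimal disks in $W_0'$. By (F4), at least $k$ of the disks it bounds have odd index, and so are unstable. By (F1) they are $\pi$-graphs over $\Omega$. This finishes the proof of Theorem~\ref{thmMain}. \qed

\begin{remark}
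The boundary values constructed here are very steep, and we make no claim about data with small slope. Uniqueness still holds for special boundaries where a transverse Killing field is available, such as those in \cite{Men,Ra}. Theorem~\ref{thmMain} shows that, outside the space forms, some hypothesis on the boundary values is unavoidable: no condition on the size or the shape of a smooth convex domain is enough.
\end{remark}

\end{document}
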